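\documentclass{article}
\usepackage{amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand\Prob{\operatorname{Prob}}

\title{Localization of inelastically colliding inertial particles\\ for an arbitrary profile of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase diagram of an inertial particle bouncing off an inelastic wall in a short-correlated random flow is known exactly when the diffusivity is quadratic in the distance. The exact theory for general profiles neglects the Stokes drag. Here we keep the drag and prove a comparison principle: the critical curve of the quadratic model bounds the transition for any profile, through the largest and smallest values of the local inertia degree. In particular, a restitution coefficient below $e^{-\pi/\sqrt3}$ localizes the particle for every profile and every Stokes time, and this constant is the best possible. We also obtain criteria for four phases, allowing the restitution to depend on the impact speed, and classify all power-law profiles, including the critical cases. Finally, we bound the excursions of a localized particle uniformly in the profile, with the optimal exponent.
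\end{abstract}

\section{Introduction}

Heavy particles carried by a turbulent flow gather where the turbulence is weak, most notably at walls. This drift is called turbophoresis \citep{Reeks}. It competes with the ability of a sufficiently inertial particle to cross the quiet region, rebound and fly ever farther into the agitated one \citep{BFF}. The energy lost in the rebounds shifts the balance. \citet{BCF} solved the problem for the diffusivity $\kappa(z)=\mu z^2$, for which it is equivalent to path coalescence \citep{WM}. They found the critical restitution coefficient $\beta_c(I)$ as a function of the inertia degree $I$, with the limit
\[
\beta_c(\infty)=\beta_0=e^{-\pi/\sqrt3}.
\]
They left open other profiles and speed-dependent restitution.

The number $\beta_0$ is also the collapse threshold of a randomly accelerated particle without drag \citep{McKean,CSB,Jacob}. The work closest to ours is that of \citet{BCLF}. They showed that in the absence of drag a change of coordinate removes the profile, so that the threshold is universal. With drag, they treated the power laws $\kappa\propto z^m$ by asymptotic arguments about the tail of the steady concentration. A general profile has no scale invariance, and drag and inertia may both matter over any range of distances. To our knowledge, no exact criterion has been available in that situation.

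Here we show that the curve $\beta_c(I)$ controls all profiles. If the local inertia degree nowhere exceeds a number $I\ge1$, the particle is localized for $\beta<\beta_c(I)$. If it is nowhere below $I$, the particle escapes for $\beta>\beta_c(I)$. The case $I=\infty$ imposes no condition on the profile. This comparison principle is Result~\ref{r1}. Result~\ref{r2} determines the phase from the behaviour of the profile at the wall and at infinity, and Result~\ref{r3} bounds the excursions in the localized phase.

The proofs use the classical method of logarithmic Lyapunov functions \citep{Khas}. The new ingredient is a position-dependent velocity scale which transfers the exact solution of the quadratic model to any profile with an error of definite sign.

\section{General relations}\label{sec:general}

A particle with Stokes time $\tau=1/\gamma$ moves in the region $z>0$. In a short-correlated flow its wall-normal coordinate and velocity obey
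\begin{equation}\label{sde}
dz=v\,dt,\qquad dv=-\gamma v\,dt+\sqrt{2D(z)}\,dW,\qquad D=\gamma^2\kappa,
\end{equation}
with generator $L=v\partial_z-\gamma v\partial_v+D\partial_v^2$. We assume only that $\kappa$ is continuous for $z\ge0$, and positive and continuously differentiable for $z>0$.

The $n$th flight leaves the wall with speed $V_n$ and returns with speed $V_n'$. We take $V_0>0$ and $V_{n+1}=\beta(V_n')V_n'$. The restitution coefficient $\beta(V)\in(0,1]$ is continuous, and $V\beta(V)\to\infty$ as $V\to\infty$. We follow the motion through this sequence of flights, whether its total duration is finite or not. If a flight ends at the origin $z=v=0$, the motion stops and all later $V_n$ are zero.

We define the local inertia degree by
\begin{equation}
I(z)=\Big[\tau\max\big(0,\,d\sqrt\kappa/dz\big)^2\Big]^{1/3},
\end{equation}
which equals $(\mu\tau)^{1/3}$ for $\kappa=\mu z^2$. The critical curve of \citet{BCF} is
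\begin{equation}\label{curve}
\ln\beta_c(I)=-\frac{\sqrt\pi}{2}\int_0^\infty\frac{u-I^{-1}}{\sqrt u}\exp\Big(-\frac{u^3}{12}+\frac{u}{4I^2}\Big)du .
\end{equation}
It is continuous up to $I=\infty$, and $\beta_c(I)>1$ for $I<I_c\approx1.209$ \citep{WM,BCF}. Thus the whole physical transition lies in $I\ge1$. For $I<1$ we adopt the convention $\beta_c(I)=\beta_c(1)>1$.

\paragraph{Construction of a flight.}
We combine the coordinate $y$ of \citet{BCLF} with a shifted velocity and a new clock:
\[
y=\int_0^zD(z')\,dz',\qquad w=v+\gamma z,\qquad ds=D(z)\,dt .
\]
Then (\ref{sde}) becomes
\begin{equation}\label{yw}
dw=\sqrt2\,dB_s,\qquad dy/ds=w-g(y),\qquad g(y(z))=\gamma z,
\end{equation}
where $B$ is a standard Brownian motion. Put $g=0$ for $y<0$. Since $g$ is continuous and non-decreasing, solutions driven by continuous functions $w$ and $\tilde w$ satisfy
\begin{equation}\label{cont}
|y(s)-\tilde y(s)|\le|y(0)-\tilde y(0)|+\int_0^s|w-\tilde w|\,ds' .
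\end{equation}
Also, $\gamma z$ decreases whenever it exceeds $w$, so $z$ stays finite. Hence (\ref{yw}) defines a unique strong Markov motion up to the return to $y=0$.

\paragraph{Size of a flight.}
We measure the distance from the origin of the phase space by
\[
r=\max(|w|,\gamma z,y^{1/3}).
\]
At the wall $r=|v|$. A set $\rho\le r\le R$ with $\rho>0$ is compact, and we call it a shell.

Start from any state, and measure $w,y,s$ in units of the initial $r,r^3,r^2$. Since $g\ge0$, the flight ends no later than the first zero $T$ of $1+s+\sqrt2\int_0^sB\,ds'$. For integrated Brownian motion $\Prob(T>A)=O(A^{-1/4})$ \citep{GJW}. Suppose that $A\ge2$, $T\le A$ and $1+\sqrt2\max_{s\le A}|B_s|\le A$. Then $|w|\le A$, $\gamma z\le A$ and $y\le1+A^2\le A^3$ throughout the flight. Therefore, with an absolute constant $C$,
\begin{equation}\label{size}
\Prob(r\text{ grows by a factor larger than $A$ before the flight ends})\le CA^{-1/4}.
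\end{equation}

\paragraph{Three possible outcomes.}
We speak of \emph{localization} if $r\to0$, of \emph{escape} if $r\to\infty$, and of \emph{recurrence} if the speeds $V_n$ are dense in $(0,\infty)$. Almost surely one of these occurs.

To see this, fix an open interval $J\subset(0,\infty)$ and a speed $V$ with $\beta(V)V\in J$. From any state other than the origin or an arrival at the wall, draw a smooth path $z(t)$ which first returns to the wall with speed $V$. It solves the second equation in (\ref{yw}) for a continuous $w(s)$, which we prolong by a constant. The path meets the wall only with non-zero velocity. By (\ref{cont}), nearby initial states and uniformly close functions $w$ therefore give return speeds close to $V$. Such a tube of functions has positive Wiener measure. A state close to an arrival leads, with probability close to one, to a state close to the corresponding launch. By compactness, the probability of a later launch with speed in $J$ is bounded below on every shell.

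If some shell is visited in infinitely many flights, L\'evy's zero--one law now gives recurrence. Otherwise $r$ eventually avoids each shell. It changes continuously except at collisions, which cannot increase it and cannot take a very large $r$ below $1$. So $r\to0$ or $r\to\infty$. The same reasoning gives the following fact.

\medskip\noindent
(P) \emph{If localization has probability at least $1/2$ for all $V_0$ in some open interval, then for every $V_0$ it has positive probability and recurrence has probability zero. The same holds with escape in place of localization.}

\section{Particles between two collisions}\label{sec:flight}

Fix a reference inertia $1\le I\le\infty$ and put $\epsilon=1/I$. Define
\begin{equation}\label{q}
E(x)=e^{-\epsilon x^2/2-x^3/3},\qquad q(x)=\frac1{E(x)}\int_x^\infty tE(t)\,dt,
\end{equation}
so that $q'=x(x+\epsilon)q-x$. Let $k=q(0)$, $a=1/k$ and $b=a-\epsilon$. The argument rests on the sign of
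\begin{equation}\label{Lambda}
\Lambda(x)=x\,[(1+kx)q(x)-k].
\end{equation}

\paragraph{The sign of $\Lambda$.}
From $\int_0^\infty(\epsilon t+t^2)E\,dt=1$ we get $1-k\epsilon=\int_0^\infty t^2E\,dt>0$. Among functions $0\le E\le1$ with $\int_0^\infty tE\,dt=k$, the last integral is smallest for the indicator of $[0,\sqrt{2k}]$. Hence $1-k\epsilon\ge(2k)^{3/2}/3$, that is,
\begin{equation}\label{bath}
b\sqrt a\ge2\sqrt2/3 .
\end{equation}
Put $\Delta=q-1/(x+a)$. Then $\Lambda=kx(x+a)\Delta$, $\Delta(0)=0$ and
\begin{equation}\label{Delta}
(E\Delta)'=E\,\frac{1-bx(x+a)}{(x+a)^2}.
\end{equation}
L'H\^opital's rule gives $x^2\Delta\to b$ as $x\to\pm\infty$. Thus $\Lambda$ is bounded and $q=1/x+O(x^{-2})$.

For $x>0$, the function $E\Delta$ first increases from zero and then decreases to zero, so $\Delta>0$. For $-a<x<0$ it increases to zero, so $\Delta<0$. In both ranges $\Lambda>0$, and $\Lambda(-a)=1$.

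For $x<-a$ we need $\Delta>0$. There $E\Delta$ is smallest at $x=-a-\nu$, where $\nu>0$ solves $b\nu(a+\nu)=1$. Using $a+\nu\ge2\sqrt{a\nu}$ and (\ref{bath}), we find $\nu^3\le9/32$, so $\nu<2/3$. At this point $\Delta=q+1/\nu$. It therefore suffices to show that $Q(u)=-q(-u)<3/2$ for $u\ge0$. We have
\[
Q'=u\,[1-(u-\epsilon)Q].
\]
For $0\le u\le\epsilon$ one has $e^{-1/6}\le E(-u)\le1$, and (\ref{q}) gives $Q\le e^{1/6}/2<3/5$. For $u\ge\epsilon$ one has $Q'\le u$ wherever $Q\ge0$. So $Q<3/5+8/9<3/2$ up to $u=\epsilon+2/3$. Beyond that point $Q=3/2$ would imply $Q'<0$, so this value is never reached. We have proved that
\begin{equation}\label{sign}
0\le\Lambda(x)\le C\quad\text{for all real }x .
\end{equation}

\paragraph{The primitive of $q$.}
Let $H'=q$, with $H(x)-\ln|x|\to0$ as $x\to-\infty$. As $x\to+\infty$,
\[
H(x)-\ln x\to G=\lim_{A\to\infty}\int_{-A}^Aq\,dx .
\]
Substituting $t=x+u$ in (\ref{q}) and writing $\xi=x+(u+\epsilon)/2$, we obtain
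\[
q(x)=\int_0^\infty\Big(\xi+\frac{u-\epsilon}2\Big)e^{-u\xi^2}\,e^{-u^3/12+\epsilon^2u/4}\,du .
\]
The integral of $\xi e^{-u\xi^2}$ over $|x|<A$ lies between $0$ and $A(u+\epsilon)e^{-u[A-(u+\epsilon)/2]^2}$. After integration over $u$ it contributes $O(1/A)$. The other term is a Gaussian integral. Comparison with (\ref{curve}) gives
\begin{equation}
G=-\ln\beta_c(I).
\end{equation}

\paragraph{The velocity scale.}
Let $U(z)$ solve
\begin{equation}\label{U}
U'=(1-k\epsilon)\frac{D(z)}{U^2}+k\gamma,\qquad U(0)=0 .
\end{equation}
The equation for $U^3$ has a continuous right-hand side of sublinear growth. So a global solution exists, positive for $z>0$. It is at least as large as each of $k\gamma z$ and $[3(1-k\epsilon)y]^{1/3}$. Inserting the second bound in (\ref{U}) shows that $U$ is at most their sum. Now define
\begin{equation}
F(z,v)=\ln U(z)+H(x),\qquad x=v/U(z).
\end{equation}
Since $H(x)-\ln(1+|x|)$ is bounded,
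\begin{equation}
|F-\ln r|\le C,\qquad|\partial_vF|\le C/r,
\end{equation}
with $C$ depending only on $I$. The function $F$ extends continuously to the wall, where it equals $\ln|v|$ for $v<0$ and $\ln v+G$ for $v>0$. Consequently,
\begin{equation}\label{jump}
\text{a collision changes $F$ by }\ln[\beta/\beta_c(I)].
\end{equation}

Using the equation for $q$, we compute
\[
LF=x\Big[\Big(U'-\frac D{U^2}\Big)(1-xq)-\Big(\gamma-\frac{\epsilon D}{U^2}\Big)q\Big].
\]
By (\ref{U}), $U'-D/U^2=k(\gamma-\epsilon D/U^2)$. This gives the basic identity
\begin{equation}\label{key}
\boxed{\;LF=-\gamma\Big(1-\frac{\Theta^2}{U^2}\Big)\Lambda(x),\qquad\Theta(z)=\sqrt{\gamma\kappa(z)/I}\;}
\end{equation}
For $I=\infty$ we have $\Theta=0$, so $LF\le0$ for every profile. The term $k\gamma$ in (\ref{U}) is essential here. Without it one gets $LF=-\gamma xq(x)$, which is positive for particles slowly approaching the wall.

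For finite $I$, equation (\ref{U}) reads
\[
U'-\gamma I=\gamma I(1-k\epsilon)(\Theta^2/U^2-1),
\]
while $\max(0,\Theta')=\gamma I\,[I(z)/I]^{3/2}$. Where $I(z)\le I$, the difference $\Theta-U$ therefore decreases whenever it is positive. Where $I(z)\ge I$, it increases whenever it is negative. If $I(z)$ stays away from $I$, these changes occur at a rate bounded below. With (\ref{sign}) and (\ref{key}) we obtain:

\begin{enumerate}
\item[(S1)] If $\kappa(0)=0$ and $I(z)\le I$ on $(0,z_0)$, then $LF\le0$ there.
\item[(S2)] If $I(z)\ge I$ on $(0,z_0)$, then $LF\ge0$ there. If $\kappa(0)>0$, then $LF\ge0$ near the wall without further conditions, because $\Theta(0)>U(0)$.
\item[(S3)] For all large $z$, $LF\le0$ if $\limsup_{z\to\infty}I(z)<I$, and $LF\ge0$ if $\liminf_{z\to\infty}I(z)>I$.
\end{enumerate}
In (S1) and (S2), $z_0=\infty$ is allowed.

\section{The case of repeated collisions}\label{sec:repeated}

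We now turn these inequalities into statements about trajectories. Some care is needed, since the drag can make $\ln V_n'$ arbitrarily negative or even $-\infty$.

Let $\Omega$ be the whole phase space, or $\{r<R\}$, or $\{r>R\}$, and stop the motion when it leaves $\Omega$. Let $\Phi$ be continuous away from the origin, and $C^1$ in $z$ and $C^2$ in $v$ for $z>0$. Assume that $\partial_v\Phi$ is bounded on shells and that $|\Phi-\ln r|\le C$ along the stopped motion. For $\delta\ge0$ consider two situations:
\begin{enumerate}
\item[$(-)$] $L\Phi\le0$ in $\Omega$, and every collision in $\Omega$ lowers $\Phi$ by at least $\delta$;
\item[$(+)$] $L\Phi\ge0$ in $\Omega$, and every collision in $\Omega$ raises $\Phi$ by at least $\delta$.
\end{enumerate}
By It\^o's formula in the clock $s$, $\Phi$ is a local supermartingale in the first situation and a local submartingale in the second. The formula extends to launches and arrivals, because $\Phi$ and its martingale part $\sqrt2\int\partial_v\Phi\,dB$ are continuous there.

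In situation $(-)$, stop also when $r<\rho$. Then $\Phi$ is bounded below, since $\inf_{V\ge\rho}V\beta(V)>0$, and so it has a finite limit. An escaping trajectory is never stopped in this way if $\rho$ is small enough. In situation $(+)$, stop when $r>\rho$ and argue with the upper bound. From any initial state, therefore,
\begin{equation}\label{never}
\begin{aligned}
(-):&\quad\Prob(\text{escape without leaving }\Omega)=0,\\
(+):&\quad\Prob(\text{localization without leaving }\Omega)=0 .
\end{aligned}
\end{equation}

Next let $X$ be the change of $\Phi$ until the current flight ends or leaves $\Omega$, with $X=-\infty$ if it ends at the origin. By (\ref{size}), the largest rise of $\Phi$ above its initial value has an exponential tail and a mean at most $c$, uniformly in the initial state. Let $\pi_A$ be the probability that $\Phi$ falls by $A$ during the flight, and let $X_A$ be the change stopped at such a fall. Optional stopping applies to $X_A$, because the stopped change lies between $-A$ and the largest rise. Moreover,
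\begin{equation}\label{XA}
\langle X_A\rangle\le c-A\pi_A .
\end{equation}

In situation $(-)$ we also have $\langle X_A\rangle\le0$. After a fall, the subsequent rise has mean at most $c$. Hence, for $A\ge c$,
\begin{equation}\label{trunc}
\langle\max(X,-A)\rangle\le\min(0,c-A\pi_A)+c\pi_A\le c^2/A .
\end{equation}
In particular $\langle X\rangle\le0$. If $0\le\delta'<\delta$, fix $A\ge c$ with $c^2/A<\delta-\delta'$. The variable $\max(X,-A)-\delta+\delta'$ then has a uniformly negative mean and uniformly exponential tails. Expanding the exponential to second order gives
\[
\langle e^{p(X-\delta+\delta')}\rangle\le\theta<1
\]
for some $0<p<1/4$, uniformly in the initial state. Iterating over the flights and using (\ref{size}) once more, we obtain
\begin{equation}\label{down}
(-):\qquad\Big\langle\sum_n\big(e^{n\delta'}\max_{\text{flight }n}r\big)^p\Big\rangle\le CV_0^{\,p}.
\end{equation}
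The sum runs over the flights of the stopped motion.

In situation $(+)$ we have $\langle X_A\rangle\ge0$, so (\ref{XA}) gives $\pi_{2c}\le1/2$ from every state. The strong Markov property yields $\pi_{2jc}\le2^{-j}$. The largest fall thus has a uniformly exponential tail, and $\langle X\rangle\ge0$ by dominated convergence. The same expansion and iteration give
\begin{equation}\label{up}
(+):\qquad\Big\langle\sum_n\big(e^{-n\delta'}\min_{\text{flight }n}r\big)^{-p}\Big\rangle\le CV_0^{-p}.
\end{equation}

Now take $\Phi=F$ and let $\Omega$ be the whole space. The sign of $LF$ is given by (\ref{key}), (S1) or (S2), and the jumps by (\ref{jump}). For a complete flight $X=\ln(V_0'/V_0)+\ln\beta_c(I)$, and the bounds on $\langle X\rangle$ use only the sign of $LF$. The sums in (\ref{down}) and (\ref{up}) are almost surely finite for every $\delta'<\delta$. This proves the comparison principle.

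\begin{result}\label{r1}
Let $1\le I\le\infty$, and let $\tau$ and $V_0$ be arbitrary.

(a) Suppose that $I=\infty$, or that $\kappa(0)=0$ and $I(z)\le I$ for all $z$. Then
\[
\langle\ln(V_0'/V_0)\rangle\le-\ln\beta_c(I).
\]
If $\sup\beta\le\beta_c(I)$, escape has probability zero. If $\sup\beta<\beta_c(I)$, then almost surely the particle is localized and $\limsup n^{-1}\ln V_n\le\ln[\sup\beta/\beta_c(I)]$.

(b) Suppose that $I<\infty$ and $I(z)\ge I$ for all $z$. Then
\[
\langle\ln(V_0'/V_0)\rangle\ge-\ln\beta_c(I).
\]
If $\inf\beta\ge\beta_c(I)$, localization has probability zero. If $\inf\beta>\beta_c(I)$, then almost surely the particle escapes and $\liminf n^{-1}\ln V_n\ge\ln[\inf\beta/\beta_c(I)]$.
\end{result}

A quadratic profile satisfies both hypotheses, so the bounds are attained. Part (a) with $I=\infty$ says that \emph{a constant $\beta<\beta_0$ localizes the particle for every profile and every Stokes time}. No larger constant has this property: for $\beta>\beta_0$ the particle escapes in a steep enough quadratic profile.

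\section{Phase transitions upon the change of the profile}\label{sec:phases}

The same function $F$ can be used near the wall and near infinity separately. Let $\underline I_0,\overline I_0$ be the lower and upper limits of $I(z)$ as $z\to0$, both set to $\infty$ if $\kappa(0)>0$. Define $\underline I_\infty,\overline I_\infty$ by $z\to\infty$. Define $\underline\beta_0,\overline\beta_0,\underline\beta_\infty,\overline\beta_\infty$ in the same way from $\beta(V)$ as $V\to0$ and $V\to\infty$.

\paragraph{Near the wall.}
Suppose $\overline\beta_0<\beta_c(\overline I_0)$. Choose $I\ge1$ with $\overline\beta_0<\beta_c(I)$ and either $I>\overline I_0$ or $I=\infty$. By (S1) or (\ref{key}), $F$ is in situation $(-)$ with $\delta>0$ on $\{r<R\}$ for small $R$. By (\ref{down}), a particle launched in this region leaves it with probability at most $C(V_0/R)^p$, and is otherwise localized. So (P) applies.

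Suppose instead $\underline\beta_0>\beta_c(\underline I_0)$. This forces $\underline I_0>1$, so we may choose $1\le I<\underline I_0$ with $\underline\beta_0>\beta_c(I)$. By (S2), $F$ is in situation $(+)$ on $\{r<R\}$ for small $R$. A localized trajectory would stay in this region from some rational value of $s$ onwards. By (\ref{never}) and the Markov property, localization has probability zero.

\paragraph{Far from the wall.}
Suppose $\overline\beta_\infty<\beta_c(\overline I_\infty)$ or $\underline\beta_\infty>\beta_c(\underline I_\infty)$, and choose $I$ in the same manner. If $I=\infty$ we use $\Phi=F$. Otherwise (S3) gives the required sign of $LF$ only for $z\ge z_1$. Every flight crosses the layer $z<z_1$, so a correction is needed.

By (\ref{sign}), (\ref{U}) and (\ref{key}), $|LF|\le KU'$ for some constant $K$. Put
\[
\chi(z)=\max\big(0,\,U(z_1)+1-U(z)\big).
\]
This function has compact support, and $\chi\ge1$ for $z\le z_1$. Since $U'\ge k\gamma$, for large $|v|$ we have
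\[
L\frac{\chi^2}{v}=-2\chi U'+\chi^2\Big(\frac\gamma v+\frac{2D}{v^3}\Big)\le-\chi U' .
\]
Let $\varphi(v)$ be smooth and equal to $1/v$ for $|v|\ge1$. For large $R$, the speed $|v|$ is large wherever $r>R$ and $\chi\ne0$. The jump of $\chi^2\varphi$ in a collision tends to zero at large impact speed.

Hence, on $\{r>R\}$, the function $F+K\chi^2\varphi$ is in situation $(-)$ under the first hypothesis, and (\ref{never}) excludes escape. Under the second hypothesis $F-K\chi^2\varphi$ is in situation $(+)$ with $\delta>0$. To leave $\{r>R\}$, in flight or by a collision, the particle must reach a bounded value of $r$ during some flight. So (\ref{up}) shows that the probability of escape tends to one as $V_0\to\infty$, and (P) applies. We have proved the following.

\begin{result}\label{r2}
For every $V_0>0$:

(a) localization has positive probability if $\overline\beta_0<\beta_c(\overline I_0)$, and probability zero if $\underline\beta_0>\beta_c(\underline I_0)$;

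(b) escape has positive probability if $\underline\beta_\infty>\beta_c(\underline I_\infty)$, and probability zero if $\overline\beta_\infty<\beta_c(\overline I_\infty)$.

Under either condition for positive probability, recurrence has probability zero.
\end{result}

When the limits exist, there are four phases:
\begin{center}
\begin{tabular}{c|cc}
 &$\beta(\infty)<\beta_c(I_\infty)$&$\beta(\infty)>\beta_c(I_\infty)$\\ \hline
$\beta(0)<\beta_c(I_0)$&localization&coexistence\\
$\beta(0)>\beta_c(I_0)$&recurrence&escape
\end{tabular}
\end{center}
Coexistence means that localization and escape both have positive probability and together have probability one. The other entries hold almost surely.

\paragraph{Power laws.}
Let $\kappa=\mu z^m$ with $m\ge0$, and let $\beta$ be constant. For $m=2$, Result~\ref{r1} settles every $\beta$. For $m>2$ we have $I_0=0$ and $I_\infty=\infty$. Result~\ref{r2} applies, and at $\beta=\beta_0$ escape is excluded by Result~\ref{r1}(a). For $m<2$ we have $I_0=\infty$ and $I_\infty=0$, so the particle never escapes. It remains to decide whether it can be localized for $m<2$ and $\beta=\beta_0$.

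In the variables (\ref{yw}) the generator is $L_0-g\partial_y$, where $L_0=w\partial_y+\partial_w^2$. For small $r$,
\[
g\le Cr^{1+\alpha},\qquad\alpha=\frac{2-m}{1+m}>0,
\]
and $r=\max(|w|,y^{1/3})$. Take $\epsilon=0$, $U_0=(3y)^{1/3}$, $x=w/U_0$ and $h=\ln U_0+H(x)$. Then $L_0h=0$, $h-\ln r$ is bounded, and $h$ is unchanged by collisions with $\beta=\beta_0$. The identity $[E(q-1/x)]'=E/x^2$ gives $1-xq=O(|x|^{-3})$. Hence $|\partial_yh|=|1-xq|/U_0^3\le Cr^{-3}$.

Since $(Eq)'=-xE$, the function $q$ has exactly one zero $x_0$. Choose a smooth $\psi$ of compact support which equals $(x-x_0)^2$ near $x_0$, and put $\Psi=e^{\alpha h}+\eta U_0^\alpha\psi(x)$. Then
\[
L_0\Psi=U_0^{\alpha-2}\big[\alpha^2e^{\alpha H}q^2+\eta(\psi''-x^2\psi'+\alpha x\psi)\big].
\]
The second term in the bracket is positive near $x_0$. Away from $x_0$ the first is comparable to $(1+|x|)^{\alpha-2}$. For small $\eta>0$ we thus have $L_0\Psi\ge c_1r^{\alpha-2}$ with $c_1>0$. Also $|\partial_y\Psi|\le Cr^{\alpha-3}$, and $\Psi$ is unchanged by collisions. Consequently,
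\[
(L_0-g\partial_y)(h+K\Psi)\ge(Kc_1-C-KCr^\alpha)\,r^{\alpha-2}\ge0
\]
if we take first $K$ large and then $r$ small. So $h+K\Psi$ is in situation $(+)$ with $\delta=0$ near the origin, and (\ref{never}) excludes localization. The complete diagram is therefore
\begin{center}
\begin{tabular}{c|c|ccc}
 &$\beta_*$&$\beta<\beta_*$&$\beta=\beta_*$&$\beta>\beta_*$\\ \hline
$0\le m<2$&$\beta_0$&localization&recurrence&recurrence\\
$m=2$&$\beta_c((\mu\tau)^{1/3})$&localization&recurrence&escape\\
$m>2$&$\beta_0$&localization&localization&coexistence
\end{tabular}
\end{center}

\section{Excursions of the localized particles}\label{sec:exc}

Without drag, the ratios $V_n'/V_n$ are independent, with density $3u^{3/2}/[2\pi(1+u^3)]$ \citep{McKean}. Their moments of order $0<p<1/2$ are
\begin{equation}
M(p)=\frac1{2\cos[\pi(1+p)/3]} .
\end{equation}
The function $\ln M$ is strictly convex, starts from zero with slope $\pi/\sqrt3$ and diverges at $p=1/2$. For $\beta<\beta_0$, the equation $\beta^pM(p)=1$ therefore has one root $p(\beta)\in(0,1/2)$. This root is twice the persistence exponent of the drag-free collapse \citep{Burk,DGL}. We show that it controls the excursions for every profile with drag.

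Consider the self-similar solution of the drag-free problem,
\[
f(x)=\frac{\Gamma(\frac13)}{\Gamma(\frac{1-p}3)}\,{}_1F_1\Big(-\frac p3;\frac23;\frac{x^3}3\Big)
+\frac{\Gamma(-\frac13)}{3^{1/3}\Gamma(-\frac p3)}\,x\,{}_1F_1\Big(\frac{1-p}3;\frac43;\frac{x^3}3\Big).
\]
It satisfies $f''=x^2f'-pxf$. For $x\ge0$ it is Tricomi's function with parameters $(-p/3,2/3)$ and argument $x^3/3$, which is positive. The standard asymptotics of these functions give $f\sim3^{-p/3}x^p$ at $+\infty$ and $f\sim3^{-p/3}|x|^p/M(p)$ at $-\infty$. The differential equation excludes a non-positive minimum in $x<0$. So $f$ is positive and comparable to $(1+|x|)^p$.

In this section put $q=f'/(pf)$, so that $q'=x^2q-x-pq^2$. The duplication formula gives
\[
0<k=q(0)=\frac{\Gamma(\frac23)\Gamma(\frac{1-p}3)}{3^{1/3}\Gamma(\frac13)\Gamma(1-\frac p3)}
\le\frac{\Gamma(\frac23)\Gamma(\frac16)}{3^{1/3}\Gamma(\frac13)}=(4/3)^{1/3}\sqrt\pi<2 .
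\]
Define $a$, $\Delta$, $\Lambda$ and $U$ as before, with this $q$ and $k$ and with $\epsilon=0$. The function $F_p=U^pf(v/U)$ is comparable to $r^p$, with constants depending only on $p$. Direct differentiation gives
\begin{equation}
LF_p=-p\gamma F_p\,\Lambda(x).
\end{equation}

With $\tilde E=e^{-x^3/3}f\,|x+a|^p$, equation (\ref{Delta}) is replaced by
\[
(\tilde E\Delta)'=\tilde E\,\frac{1-p-ax(x+a)}{(x+a)^2}.
\]
As before, this gives $\Lambda\ge0$ for $x\ge-a$. For $x<-a$, the minimum of $\tilde E\Delta$ is at $-a-\nu$, where $a\nu(a+\nu)=1-p$. Since $a>1/2$, we have $\nu<5/4$. The function $Q(u)=-q(-u)$ obeys $Q(0)<0$ and $Q'\le u(1-uQ)$. So $Q\le u^2/2<4/5$ for $u\le5/4$, and for larger $u$ it cannot reach $4/5$. Thus $\Delta=1/\nu-Q>0$ at the minimum, and $\Lambda\ge0$ everywhere.

It follows that $F_p$ is a non-negative supermartingale during a flight. It equals $3^{-p/3}V_n^p$ at launch and $3^{-p/3}(V_n')^p/M(p)$ on arrival. A collision multiplies it by $\beta^pM(p)$. Optional stopping and Doob's maximal inequality give the last result.

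\begin{result}\label{r3}
For every profile, every $\tau$ and $V_0$, and $0<p<1/2$, we have $\langle(V_0'/V_0)^p\rangle\le M(p)$. For constant $\beta<\beta_0$, the supremum over the whole motion satisfies
\begin{equation}\label{tail}
\Prob(\sup r>AV_0)\le C_\beta A^{-p(\beta)},
\end{equation}
where $C_\beta$ depends only on $\beta$. In particular, $\Prob(\sup z>Z)\le C_\beta(\tau V_0/Z)^{p(\beta)}$.
\end{result}

Neither the constant $M(p)$ nor the exponent in (\ref{tail}) can be improved uniformly in the profile. To see this, replace $\kappa$ by $N\kappa$ and let $N\to\infty$. In (\ref{yw}), $g(y)$ becomes $g(y/N)$, which tends to zero locally uniformly. Drag-free paths hit the wall with non-zero speed, so any finite number of the speeds converge in law to their drag-free counterparts. Fatou's lemma shows that $M(p)$ is optimal. In the limit, $\ln(V_n/V_0)$ is a random walk. By Cram\'er's estimate \citep[Chapter XII]{Feller}, its maximum exceeds $\ln A$ with probability asymptotic to a positive multiple of $A^{-p(\beta)}$. This excludes any larger exponent.

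\section{Discussion}

The curve $\beta_c(I)$ was derived for one scale-invariant model. We have shown that it gives sharp bounds for all profiles, and that the region of inelastic collapse $\beta<\beta_0$ survives any combination of inhomogeneity and Stokes drag. Whether a particle can be captured is decided at the wall. Whether it can escape is decided separately, at infinity.

Several consequences follow from Result~\ref{r2}. A profile proportional to $z^4$ near the wall and to $z$ far from it, as in wall turbulence, has $I_0=I_\infty=0$. Every particle is then eventually localized, whatever its Stokes time and restitution coefficient. For a quadratic profile with $I>I_c$, a restitution coefficient falling with speed from $1$ to a limit below $\beta_c(I)$ gives recurrence. One rising with speed through $\beta_c(I)$ gives coexistence. For power laws with $m>2$, our threshold agrees with the asymptotic analysis of \citet{BCLF}, but a positive fraction of particles is still captured above it.

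Our notion of localization concerns trajectories up to collapse. When the collapse takes a finite time, the particle may be restarted from the wall \citep{BCLF}. We have not studied that continuation, nor the normalizability of a steady concentration in the recurrent phase. For general profiles, Result~\ref{r2} leaves open the cases between its strict inequalities. All statements concern one-dimensional motion in a short-correlated flow.

\begin{thebibliography}{99}

\bibitem[Belan et al.(2014)]{BFF}
Belan, S., Fouxon, I. \& Falkovich, G. 2014 Localization-delocalization transitions in turbophoresis of inertial particles. \emph{Phys. Rev. Lett.} \textbf{112}, 234502.

\bibitem[Belan et al.(2016a)]{BCF}
Belan, S., Chernykh, A. \& Falkovich, G. 2016a Phase transitions in the distribution of inelastically colliding inertial particles. \emph{J. Phys. A} \textbf{49}, 035102; arXiv:1503.04190.

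\bibitem[Belan et al.(2016b)]{BCLF}
Belan, S., Chernykh, A., Lebedev, V. \& Falkovich, G. 2016b Inelastic collapse and near-wall localization of randomly accelerated particles. \emph{Phys. Rev. E} \textbf{93}, 052206; arXiv:1603.02197.

\bibitem[Burkhardt(2000)]{Burk}
Burkhardt, T. W. 2000 Dynamics of inelastic collapse. \emph{Phys. Rev. E} \textbf{63}, 011111.

\bibitem[Cornell et al.(1998)]{CSB}
Cornell, S. J., Swift, M. R. \& Bray, A. J. 1998 Inelastic collapse of a randomly forced particle. \emph{Phys. Rev. Lett.} \textbf{81}, 1142.

\bibitem[De Smedt et al.(2001)]{DGL}
De Smedt, G., Godr\`eche, C. \& Luck, J. M. 2001 Partial survival and inelastic collapse for a randomly accelerated particle. \emph{Europhys. Lett.} \textbf{53}, 438.

\bibitem[Feller(1971)]{Feller}
Feller, W. 1971 \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd edn. Wiley.

\bibitem[Groeneboom et al.(1999)]{GJW}
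Groeneboom, P., Jongbloed, G. \& Wellner, J. A. 1999 Integrated Brownian motion, conditioned to be positive. \emph{Ann. Probab.} \textbf{27}, 1283.

\bibitem[Jacob(2010)]{Jacob}
Jacob, E. 2010 Langevin process reflected on a partially elastic boundary I. arXiv:1004.1953.

\bibitem[Khasminskii(2012)]{Khas}
Khasminskii, R. 2012 \emph{Stochastic Stability of Differential Equations}, 2nd edn. Springer.

\bibitem[McKean(1963)]{McKean}
McKean, H. P. 1963 A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} \textbf{2}, 227.

\bibitem[Reeks(1983)]{Reeks}
Reeks, M. W. 1983 The transport of discrete particles in inhomogeneous turbulence. \emph{J. Aerosol Sci.} \textbf{14}, 729.

\bibitem[Wilkinson \& Mehlig(2003)]{WM}
Wilkinson, M. \& Mehlig, B. 2003 Path coalescence transition and its applications. \emph{Phys. Rev. E} \textbf{68}, 040101.

\end{thebibliography}
\end{document}
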